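\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{asump}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\partial}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\ext}{\mathrm{ext}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The bandwidth of double-negative acoustic metamaterials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines over how large a range of frequencies a mixture of fluids can be double-negative. The geometry and the contrast are arbitrary, and the compressibility may be dispersive and lossy. We prove that no sequence of such mixtures can scatter sound, in the limit, like a body of negative mass density on a set of frequencies of positive measure. In fact, a homogeneous effective density on such a set is necessarily positive and independent of the frequency. We then quantify this obstruction. If a fluid body of thickness $h$ has negative apparent density and bulk modulus on an interval $(\omega_1,\omega_2)$, with apparent wavenumber at most $K$, then $(\omega_2-\omega_1)/\sqrt{\omega_1\omega_2}\le Kh$. In a crystal of separated resonators with period $h$, the group velocity of a long backward Bloch wave is $O(\omega h)$, uniformly in the contrast and in the band index. Finally, an explicit crystal of two fluids has an isotropic double-negative band of relative width proportional to $h$. The order of the bounds is therefore optimal.
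\end{abstract}

\noindent\textbf{Mathematics Subject Classification.} 35B27, 35J05, 35P25, 30E20.

\smallskip
\noindent\textbf{Keywords.} double-negative metamaterial, bubbly fluid, homogenization, bandwidth, maximum principle, Herglotz function.

\section{Introduction}

An acoustic medium whose mass density and bulk modulus are both negative carries backward waves and refracts sound negatively. Such behavior has to be produced by resonators that are much smaller than the wavelength. Since a signal occupies an interval of frequencies, the usefulness of the resulting material depends on the width of the band in which both parameters are negative. Many designs use only fluids, together with walls that may be regarded as very heavy and stiff fluids. Slow spheres \cite{LiChan}, coiled channels \cite{LiangLi} and pairs of coupled resonators \cite{Kaina} are of this kind.

For bubbles, half of the problem is well understood. A cloud of bubbles driven above the Minnaert frequency has a negative effective bulk modulus \cite{AZ,ACCS}. To obtain a negative density as well, Ammari, Fitzpatrick, Lee, Yu and Zhang \cite{AFLYZ} replaced the bubbles by dimers and used the dipole resonance of a dimer; see also the review \cite{review}. They formally derived a double-negative effective equation. In their derivation the frequency is tied to the microstructure. It must stay within $O(s^2)$ of the dipole resonance, where the size $s$ of a dimer is inversely proportional to the number of dimers. If $h$ is the distance between dimers, this window has width of order $h^6$, and it closes in the homogenization limit. One would like to know whether a better arrangement of bubbles, or of any other fluid resonators, can keep it open.

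Earlier results leave this question undecided. In the scalar high-contrast models of \cite{Zhikov,BF,CEK}, the frequency enters the effective equation through the zero-order term only, but these works concern particular geometries and scalings. The double-negative limits in \cite{ChenLipton,LS} rely on plasmonic constituents or on the full Maxwell system, and the recent dimer clusters of \cite{CGS} use both. Causality is no obstruction either. The passive law $\rho=1/\kappa=1-\omega_p^2/\omega^2$ is double-negative on all of $(0,\omega_p)$, and a very wide double-negative band has been observed in a tube loaded with elastic membranes \cite{Lee}. Accordingly, the sum rules of \cite{GS,BLG} limit how nearly constant a negative parameter can be, but do not limit its sign. For periodic media, Tsukerman \cite{Tsukerman} argued that negative refraction requires strong inhomogeneity. This leaves open what happens when the contrast is unbounded.

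We answer the question for all mixtures of fluids. Our main result, Theorem \ref{thm:main}, states that the window always closes. If the far fields of a sequence of mixtures converge to those of a local effective medium on a set of frequencies of positive measure, then the effective density cannot be negative. If it is homogeneous, it cannot even depend on the frequency. We assume no periodicity, diluteness, separation of scales or bound on the contrast. We also find how fast the window must close. The relative bandwidth is at most of order $Kh$, where $K$ is the effective wavenumber and $h$ the size of a cell. This holds both for the apparent parameters of an arbitrary body (Theorem \ref{thm:body}) and for every Bloch band of a crystal of separated resonators (Theorem \ref{thm:crystal}). The order $Kh$ is attained (Theorem \ref{thm:example}).

The reason is that the pressure is a scalar and obeys a maximum principle at imaginary frequencies. There, the dynamic response of a body to a dipolar load is dominated by its response to a uniform load. Analyticity transfers this comparison to real frequencies. A strong dipole resonance is thus always accompanied by a large monopole response, and the latter can be cancelled only on a small set of frequencies.

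Several of the ingredients are known in other settings. The stability of the Markov property under static homogenization goes back to Mosco \cite{Mosco}, and the static limits were classified in \cite{CS}. The identity behind Lemma \ref{lem:max} is familiar from the theory of Feller measures \cite{CFY}. Bandwidth bounds from Herglotz functions appear in \cite{GS,BLG,CM} and, for the Dirichlet-to-Neumann map, in \cite{CMW}. Harmonic coordinates are a standard tool in homogenization \cite{JKO}. As far as we know, the maximum principle has not previously been used to constrain the effective density at real frequencies.

The sections are arranged in the following way. Section \ref{sec:pre} fixes the class of media and establishes the comparison at imaginary frequencies. Section \ref{sec:body} bounds the bandwidth of a single body. Section \ref{sec:homo} contains the main theorem on homogenization. Section \ref{sec:crystal} treats backward Bloch waves. Section \ref{sec:ex} gives two explicit examples showing that the bounds have the right order.

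\section{Preliminaries}\label{sec:pre}

\subsection{Fluid composites}

Let $\rho$ be the density and $\kappa$ the bulk modulus, and put $a=1/\rho$, $b=1/\kappa$. The pressure satisfies
\begin{equation}\label{eq:pde}
\nabla\cdot a\nabla u+\omega^2 b\,u=0 .
\end{equation}
We write $\C^+=\{\Im\omega>0\}$ and $p=-i\omega$, so that $\Re p>0$ in $\C^+$. By a \emph{fluid composite} we mean a pair $(a,b)$ with the following properties.

\begin{asump}\label{as:fluid}
The function $a\in L^\infty$ is real, independent of $\omega$, and bounded below by a positive constant. The map $\omega\mapsto b(\cdot,\omega)\in L^\infty$ is holomorphic in $\C^+$, continuous up to $\R\setminus\{0\}$, and satisfies $\Im(\omega b)\ge0$. For each $s>0$, the function $b(\cdot,is)$ is real and bounded below by a positive constant.
\end{asump}

Every mixture of fluids with positive, frequency-independent $\rho$ and $\kappa$ satisfies this assumption. It also allows passive losses in the compressibility. None of our bounds depends on the upper or lower bounds of $a$ and $b$.

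Whenever a boundary value or scattering problem for a composite is considered at a real frequency, it is understood to be uniquely solvable there. By Fredholm theory, its solution is then the limit of the solutions at nearby frequencies in $\C^+$.

\subsection{The Dirichlet-to-Neumann map}

On an open set $D\subset\R^3$, define
\[
\Ecal_\omega(u,v)=\int_D a\nabla u\cdot\nabla\bar v+p^2b\,u\bar v,\qquad \Ecal_\omega[u]=\Ecal_\omega(u,u).
\]
Since $\Re(pb)=\Im(\omega b)\geq 0$, we have
\begin{equation}\label{eq:coercive}
\Re\big(p^{-1}\Ecal_\omega[u]\big)\ge\frac{\Re p}{|p|^2}\int_Da|\nabla u|^2,\qquad\omega\in\C^+ .
\end{equation}
Let $D$ be a bounded Lipschitz domain. By \eqref{eq:coercive}, for $\omega\in\C^+$ and $f\in H^{1/2}(\p D)$ equation \eqref{eq:pde} has a unique solution $u\in H^1(D)$ with trace $f$. The Dirichlet-to-Neumann map $N_\omega f=a\,\p_\nu u$ is holomorphic in $\omega$, and
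\[
N_\omega[f]:=\langle N_\omega f,f\rangle=\Ecal_\omega[u].
\]
Here $\langle\cdot,\cdot\rangle$ extends the inner product of $L^2(\p D)$ and is linear in its first argument. We denote by $N_0$ the same map for the equation $\nabla\cdot a\nabla u=0$.

\begin{lemma}\label{lem:max}
Let $f\in H^{1/2}(\p D)$ be real, with $f\not\equiv0$ and $|f|\le1$. Set
\[
F(\omega)=N_\omega[f]-N_0[f],\qquad G(\omega)=N_\omega[1].
\]
Then $F/p$ and $G/p$ have positive real part in $\C^+$, and
\begin{equation}\label{eq:compare}
0<F(is)\le G(is)\qquad\text{for all }s>0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $u$ and $P$ be the solutions with trace $f$ at the frequencies $\omega$ and $0$. Since $u-P\in H^1_0(D)$, we have $\int_D a\nabla(u-P)\cdot\nabla P=0$. Therefore
\[
F(\omega)=\int_Da|\nabla(u-P)|^2+p^2\int_Db|u|^2 .
\]
Hence $\Re(F/p)\ge0$ and $F(is)>0$. By the minimum principle for harmonic functions, $\Re(F/p)>0$. The same applies to $G$, which is the case $f=1$.

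Now take $\omega=is$, and let $u_1$ be the solution with trace $1$. From $N_{is}[f]=\Ecal_{is}(u,P)$ we get
\[
F(is)=s^2\int_D b\,uP,\qquad G(is)=s^2\int_Db\,u_1 .
\]
The weak maximum principle, applied to $1\pm P$ and to $u_1\pm u$, gives $|P|\le1$ and $|u|\le u_1$. This proves \eqref{eq:compare}.
\end{proof}

\subsection{Boundary symbols}\label{sec:symbols}

Let $\Omega$ be a smooth bounded domain with connected complement and outward normal $\nu$. For $f\in H^{1/2}(\p\Omega)$, let $\mathcal P_\omega f$ be the outgoing solution of $(\Delta+\omega^2)u=0$ outside $\Omega$ with trace $f$, and put $N^{\ext}_\omega f=-\p_\nu\mathcal P_\omega f$. The exterior Dirichlet problem is uniquely solvable, and its solution depends holomorphically on $\omega$, in a neighborhood of $\C^+\cup(0,\infty)$; see \cite{CK,Taylor}.

We use the following classical fact \cite[Chapter 11]{Grubb}. Let $A$ be a smooth complex symmetric matrix on $\overline\Omega$ such that $\Re(\gamma A)$ is positive definite for some $\gamma\in\C$, and let $B$ be smooth. Suppose that the Dirichlet problem for $\nabla\cdot A\nabla+\omega^2B$ is uniquely solvable. Then the Dirichlet-to-Neumann map $f\mapsto\nu\cdot A\nabla u$ is a classical pseudodifferential operator of order one, with principal symbol
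\begin{equation}\label{eq:symbol}
\sigma(x,\xi)=\sqrt{(A\nu\cdot\nu)(A\xi\cdot\xi)-(A\nu\cdot\xi)^2},\qquad x\in\p\Omega,\quad 0\neq\xi\perp\nu .
\end{equation}
The number $\sigma(x,\xi)$ is the energy, per unit area, of the decaying half-space solution with frozen coefficients and trace $e^{i\xi\cdot y}$. This fixes the branch: $\Re(\gamma\sigma(x,\xi))>0$ whenever $\Re(\gamma A(x))$ is positive definite. The principal symbol of $N^{\ext}_\omega$ is $|\xi|$.

Finally, let $\phi,\psi\in C^\infty(\p\Omega)$ be real, with $\nabla\psi\ne0$ on the support of $\phi$, and put $f_\tau=\phi e^{i\tau\psi}$ for $\tau\geq1$. For every classical operator $L$ of order one with principal symbol $\sigma_L$,
\begin{equation}\label{eq:osc}
\|f_\tau\|_{H^{1/2}}^2\le C\tau,\qquad
\lim_{\tau\to\infty}\tau^{-1}\langle Lf_\tau,f_\tau\rangle=\int_{\p\Omega}\sigma_L(x,\nabla\psi)\,\phi^2 .
\end{equation}

\section{The bandwidth of a fluid body}\label{sec:body}

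In this section $D$ is a bounded Lipschitz domain contained in the slab $|e\cdot x|\le h/2$, where $e$ is a unit vector. It is filled with an arbitrary fluid composite. One may think of a single resonator, a period cell, or a representative volume of a disordered medium.

The apparent density of $D$ in the direction $e$ and its apparent bulk modulus are defined by the responses to an affine and to a uniform boundary pressure:
\begin{equation}\label{eq:apparent}
\frac1{\rho_*(\omega)}=\frac{N_\omega[e\cdot x]}{|D|},\qquad
\frac1{\kappa_*(\omega)}=-\frac{N_\omega[1]}{\omega^2|D|},\qquad
k_*^2=\frac{\omega^2\rho_*}{\kappa_*}=-\frac{N_\omega[1]}{N_\omega[e\cdot x]} .
\end{equation}
These are the dipole and monopole responses on which self-consistent effective medium theories are based; compare \cite{LiChan}. For a homogeneous body much smaller than the wavelength they reduce, to leading order, to $\rho$, $\kappa$ and the squared wavenumber. For $K>0$, let
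\begin{align*}
E_K&=\{\omega>0:\ \Re(1/\rho_*)<0,\ |k_*|\le K\},\\
E_K'&=\{\omega\in E_K:\ 1/\rho_*\text{ and }1/\kappa_*\text{ are real and negative}\}.
\end{align*}

\begin{theorem}\label{thm:body}
For every fluid composite in $D$ and all $K,\omega_0>0$,
\begin{equation}\label{eq:bandwidth}
\int_{E_K}\frac{\omega_0\,d\omega}{\omega^2+\omega_0^2}\le2\arctan\frac{Kh}2,\qquad
\int_{E'_K}\frac{\omega_0\,d\omega}{\omega^2+\omega_0^2}\le\arctan\frac{Kh}2 .
\end{equation}
In particular, if almost every point of an interval $(\omega_1,\omega_2)$ belongs to $E'_K$, then
\begin{equation}\label{eq:interval}
\frac{\omega_2-\omega_1}{\sqrt{\omega_1\omega_2}}\le Kh .
\end{equation}
\end{theorem}

\begin{proof}
Step 1. Apply Lemma \ref{lem:max} to $f=2e\cdot x/h$. The function $F/G=(F/p)/(G/p)$ is a quotient of two functions with positive real part, so it omits $(-\infty,0]$. Its principal square root $W$ is holomorphic in $\C^+$ and satisfies
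\[
\Re W>0,\qquad 0<W(i\omega_0)\le1,\qquad W(-\bar\omega)=\overline{W(\omega)} .
\]
The last identity holds because $W$ is real on the imaginary axis.

Step 2. Put $T=2/(Kh)$ and let $\omega\in E_K$. Since $\Re N_\omega[f]<0<N_0[f]$, we have $|F(\omega)|>|N_\omega[f]|$. By \eqref{eq:apparent},
\[
|G(\omega)|\le K^2\,|N_\omega[e\cdot x]|=T^{-2}|N_\omega[f]|<T^{-2}|F(\omega)| .
\]
Thus $|W|>T$ at all points of $\C^+$ close to $\omega$. If $\omega\in E_K'$, then $F(\omega)<0<G(\omega)$. In that case the limit points of $W$ at $\omega$ are purely imaginary, with modulus larger than $T$.

Step 3. For $\Re y>0$, let $\theta(y)$ be the angle subtended at $y$ by the segment $[-iT,iT]$, and put $v=1-\theta/\pi$. This function is harmonic and lies between $0$ and $1$. It is at least $1/2$ where $|y|\ge T$, and it tends to $1$ at the points of the imaginary axis outside the segment. For $y>0$ it equals $\frac2\pi\arctan(y/T)$.

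By Step 2 and symmetry, the nonnegative bounded harmonic function $v\circ W$ has boundary values at least $1/2$ on $E_K\cup(-E_K)$, and equal to $1$ on $E_K'\cup(-E_K')$. The Poisson formula at $i\omega_0$ yields
\[
\frac12\cdot\frac2\pi\int_{E_K}\frac{\omega_0\,d\omega}{\omega^2+\omega_0^2}\le v(W(i\omega_0))\le\frac2\pi\arctan\frac1T .
\]
The same inequality holds for $E_K'$ without the factor $1/2$. This is \eqref{eq:bandwidth}. For $\omega_0=\sqrt{\omega_1\omega_2}$, the integral over $(\omega_1,\omega_2)$ equals $\arctan\frac{\omega_2-\omega_1}{2\omega_0}$, and \eqref{eq:interval} follows.
\end{proof}

Letting $h$ tend to zero gives a first nonexistence result. It is local and requires no regularity of the effective coefficients with respect to the frequency.

\begin{cor}\label{cor:local}
Let $E\subset(0,\infty)$. For $\omega\in E$, let the symmetric matrix $A(\cdot,\omega)$ and the scalar $B(\cdot,\omega)$ be bounded, measurable and continuous at $x_0$, with $\Re A(x_0,\omega)$ negative definite. Let $D_j$ be cubes centered at $x_0$, with an edge parallel to $e$ and side $h_j\to0$.

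Suppose that there is a sequence of fluid composites with the following property. For every $\omega\in E$ and all sufficiently large $j$, their responses $N_\omega[1]$ and $N_\omega[e\cdot(x-x_0)]$ on $D_j$ converge to those of $\nabla\cdot A\nabla+\omega^2B$. Then $E$ has measure zero.
\end{cor}

\begin{proof}
Fix $\omega\in E$. Rescaling $D_j$ to the unit cube shows that, for large $j$, the Dirichlet problem for the effective operator is uniquely solvable. It also shows that the apparent parameters $1/\rho_*$ and $1/\kappa_*$ of this operator tend to $A(x_0,\omega)e\cdot e$ and $B(x_0,\omega)$.

Let $E_K^{j,n}$ be the set $E_K$ of the $n$th composite on $D_j$. It follows that
\[
E\subset\bigcup_{K\in\mathbb N}\ \liminf_{j\to\infty}\ \liminf_{n\to\infty}E_K^{j,n}.
\]
By \eqref{eq:bandwidth} and two applications of Fatou's lemma, each set in the union is null.
\end{proof}

\section{Homogenization on a band of frequencies}\label{sec:homo}

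We now assume only what can be observed far from a sample. Let $\Omega$ be as in Section \ref{sec:symbols}. Let $(a_n,b_n)$ be any sequence of fluid composites in $\R^3$ with $a_n=b_n=1$ outside $\Omega$. We compare them with an effective medium governed by
\begin{equation}\label{eq:eff}
\nabla\cdot A(x,\omega)\nabla u+\omega^2B(x,\omega)u=0\ \text{ in }\Omega,\qquad(\Delta+\omega^2)u=0\ \text{ outside }\overline\Omega,
\end{equation}
where $u$ and its conormal derivative are continuous across $\p\Omega$. The matrix $A$ is the inverse of the effective density. We denote by $N^{\eff}_\omega$ the Dirichlet-to-Neumann map of the first equation, and by $\sigma(x,\xi,\omega)$ its symbol \eqref{eq:symbol}.

\begin{asump}\label{as:eff}
There is an open interval $I\subset(0,\infty)$ near which the symmetric matrix $A$ and the scalar $B$ are holomorphic functions of $\omega$ with values in $C^\infty(\overline\Omega)$. For each $\omega\in I$:
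\begin{itemize}
\item[(i)] $\Re(\gamma A)$ is positive definite on $\overline\Omega$ for some $\gamma\in\C$;
\item[(ii)] the Dirichlet problem in $\Omega$ is uniquely solvable, and the transmission problem is well posed, in the sense that $N^{\eff}_\omega+N^{\ext}_\omega:H^{1/2}(\p\Omega)\to H^{-1/2}(\p\Omega)$ is invertible.
\end{itemize}
\end{asump}

Negative densities are included, with $\gamma=-1$. For example, let $A$ and $B$ be real scalars with $A<0$, and let $A\neq-1$ on $\p\Omega$. Away from the Dirichlet eigenvalues, $N^{\eff}_\omega+N^{\ext}_\omega$ is then Fredholm of index zero, and it is injective by Rellich's lemma. So (ii) holds.

Recall that the far-field operator maps the density of an incident Herglotz wave to the far-field pattern of the scattered wave \cite{CK}.

\begin{asump}\label{as:conv}
There is a set $E\subset I$ of positive Lebesgue measure such that, for every $\omega\in E$, the far-field operators of $(a_n,b_n)$ converge weakly on $L^2(\mathbb S^2)$ to the far-field operator of \eqref{eq:eff}.
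\end{asump}

\begin{theorem}\label{thm:main}
Under Assumptions \ref{as:eff} and \ref{as:conv}, the symbol $\sigma(x,\xi,\omega)$ is positive and independent of $\omega\in I$. Consequently:
\begin{itemize}
\item[(i)] there is no $x\in\p\Omega$ and no $\omega\in I$ at which $\Re A(x,\omega)$ is negative definite;
\item[(ii)] if $A$ is independent of $x$, or is a scalar on $\p\Omega$, then on $\p\Omega$ it is real, positive definite and independent of $\omega\in I$.
\end{itemize}
In particular, a body of negative density is never the limit of fluid composites on a set of frequencies of positive measure.
\end{theorem}

\begin{proof}
The plan is to transport the convergence from $E$ to the imaginary axis, to use the maximum principle there, and to transport the conclusion back.

\medskip
Step 1. We derive bounds that do not depend on $n$. Fix a sphere $\Sigma$, centered at the origin, that encloses $\overline\Omega$. Consider sources $S$ that are $H^{-1/2}$ densities on $\Sigma$ or on $\p\Omega$, and write $(u,S)=\int u\bar S$. Let $\Ecal^n_\omega$ be the form of the $n$th composite on $\R^3$. For $\omega\in\C^+$, let $u^n_S\in H^1(\R^3)$ solve $\Ecal^n_\omega(u^n_S,v)=\overline{(v,S)}$ for all $v$. Since $a_n=b_n=1$ outside $\Omega$,
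\begin{equation}\label{eq:uniform}
\Re\big(p\,(u^n_S,S)\big)=|p|^2\Re\big(p^{-1}\Ecal_\omega^n[u^n_S]\big)\ge c(\omega)\|u_S^n\|^2_{H^1(\R^3\setminus\overline\Omega)},
\end{equation}
where $c(\omega)=\min(1,|\omega|^2)\Im\omega$. By the trace theorem, the holomorphic functions $p\,(u^n_S,S)$ are locally bounded in $\C^+$, uniformly in $n$. They also have nonnegative real part.

If $S$ is the density $g$ on $\p\Omega$, then the trace of $u^n_S$ is $\Rcal_n(\omega)g$, where
\[
\Rcal_n(\omega)=(N^n_\omega+N^{\ext}_\omega)^{-1}:H^{-1/2}(\p\Omega)\to H^{1/2}(\p\Omega)
\]
and $N^n_\omega$ is the Dirichlet-to-Neumann map of the $n$th composite in $\Omega$. These operators are likewise locally bounded, uniformly in $n$.

\medskip
Step 2. We pass from $E$ to complex frequencies. Choose a point of $I$ all of whose neighborhoods meet $E$ in a set of positive measure. Let $U$ be a disc centered at this point, and put $U^+=U\cap\C^+$. If $U$ is small, then $0\notin\overline U$, conditions (i) and (ii) of Assumption \ref{as:eff} persist near $\overline U$, and
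\[
\Rcal^{\eff}(\omega)=(N^{\eff}_\omega+N^{\ext}_\omega)^{-1}
\]
is holomorphic there. So are the local values of the outgoing solution $u_S^{\eff}$ of the effective problem with source $S$.

Let $S$ and $S'$ be real spherical harmonics on $\Sigma$, and set
\[
d_n(\omega)=(u^n_S,S')-(u^{\eff}_S,S').
\]
For real $\omega$, the free field radiated by $S$ is, inside $\Sigma$, a Herglotz wave with density proportional to $S$. Expand the scattered field on $\Sigma$ in outgoing spherical waves. This shows that $d_n(\omega)$ is a multiple of a matrix element of the difference of the two far-field operators, with a factor independent of $n$. Hence $d_n\to0$ at every point of $E\cap U$.

We now use the classical argument of Khinchin and Ostrowski. By polarization, $p\,(u_S^n,S')$ is a fixed linear combination of four functions $c_{n,j}$ of the type in \eqref{eq:uniform}. Since $\Re c_{n,j}\geq0$, we have $|c_{n,j}|^{1/2}\le\sqrt2\,\Re c_{n,j}^{1/2}$. Thus $|d_n|^{1/2}$ has in $U^+$ the harmonic majorant
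\[
H_n=C\Big(1+\sum_{j=1}^4\Re c_{n,j}^{1/2}\Big),
\]
and $\sup_nH_n(\omega_1)<\infty$ for each $\omega_1\in U^+$. In particular, $d_n$ belongs to the Hardy class of exponent $1/2$ in $U^+$.

Let $m$ be the harmonic measure of $U^+$ at $\omega_1$. By the Jensen inequality for Hardy classes \cite{Duren} and the bound $\log^+t\le2t^{1/2}$,
\[
\log|d_n(\omega_1)|\le\int_{\p U^+}\log|d_n|\,dm\le2H_n(\omega_1)-\int_{E\cap U}\log^-|d_n|\,dm .
\]
Since $m(E\cap U)>0$, the last integral tends to $+\infty$ by Fatou's lemma. Therefore $d_n\to0$ at every point of $U^+$.

\medskip
Step 3. We pass from $\Sigma$ to $\p\Omega$. Fix $\omega\in U^+$. Let $v_S$ be the field of the source $S$ outside $\Omega$ with zero trace on $\p\Omega$, and put $g_S=\p_\nu v_S$. Outside $\Omega$ we have
\[
u^n_S=v_S+\mathcal P_\omega\Rcal_ng_S,\qquad u^{\eff}_S=v_S+\mathcal P_\omega\Rcal^{\eff}g_S .
\]
Green's formula gives $(\mathcal P_\omega f,S')=\int_{\p\Omega}f\,g_{S'}$. Hence
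\[
d_n(\omega)=\int_{\p\Omega}\big((\Rcal_n-\Rcal^{\eff})g_S\big)\,g_{S'} .
\]
The functions $g_S$ span a dense subspace of $H^{-1/2}(\p\Omega)$. Indeed, if $f$ annihilates all of them, then $\mathcal P_\omega f$ vanishes on $\Sigma$. It then vanishes outside $\Sigma$ by uniqueness, and outside $\Omega$ by analyticity, so $f=0$.

The uniform bound of Step 1 now shows that $\Rcal_n(\omega)\to\Rcal^{\eff}(\omega)$ weakly for $\omega\in U^+$. By Vitali's theorem, $\Rcal_n(\omega)$ converges weakly at every $\omega\in\C^+$ to a holomorphic operator function $\Rcal(\omega)$, which equals $\Rcal^{\eff}$ in $U^+$.

We claim that $\Rcal(\omega)$ is invertible throughout $\C^+$. For each $g$, the function $\Re(p\langle\Rcal(\omega)g,g\rangle)$ is harmonic and nonnegative. At a fixed point $\omega_1\in U^+$, estimate \eqref{eq:uniform} and weak lower semicontinuity bound it from below by
\[
c\,\|\Rcal^{\eff}(\omega_1)g\|^2_{H^{1/2}}\ge c'\|g\|^2_{H^{-1/2}} .
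\]
Harnack's inequality gives such a lower bound, uniformly in $g$, on each compact subset of $\C^+$. By the Lax--Milgram lemma, $\Mcal(\omega)=\Rcal(\omega)^{-1}$ exists and is holomorphic and locally bounded in $\C^+$. Moreover,
\begin{equation}\label{eq:M}
\Mcal(\omega)=N^{\eff}_\omega+N^{\ext}_\omega,\qquad\omega\in U^+ .
\end{equation}

\medskip
Step 4. We study the limit on the imaginary axis. For $s>0$, the form $\Ecal^n_{is}$ is Hermitian and positive. Put $q_s(f)=\langle\Mcal(is)f,f\rangle$ for $f\in H^{1/2}(\p\Omega)$. This form has two properties.

(a) If $u_n\in H^1(\R^3)$ and $u_n|_{\p\Omega}\to f$ in $L^2(\p\Omega)$, then $\liminf\Ecal^n_{is}[u_n]\ge q_s(f)$. To see this, note that for $g\in L^2(\p\Omega)$ the Dirichlet principle gives
\[
\Ecal^n_{is}[u_n]\ge2\Re\langle g,u_n\rangle-\langle g,\Rcal_n(is)g\rangle .
\]
Let $n\to\infty$, and then let $g$ tend to $\Mcal(is)f$ in $H^{-1/2}$.

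(b) If $|f|\le1$, there are $u_n\in H^1(\R^3)$ with
\[
|u_n|\le1,\qquad u_n|_{\p\Omega}\to f\ \text{ in }L^2(\p\Omega),\qquad\limsup\Ecal^n_{is}[u_n]\le q_s(f).
\]
To see this, let $\tilde u_n$ be the field of the source $g=\Mcal(is)f$ on $\p\Omega$. Its energy $\langle g,\Rcal_n(is)g\rangle$ tends to $q_s(f)$. Its trace tends to $f$ weakly in $H^{1/2}$, and hence strongly in $L^2$. Set $u_n=\tilde u_n/\max(1,|\tilde u_n|)$. The projection onto the unit disc is $1$-Lipschitz and fixes $0$ and the values of $f$. So it does not increase the energy, and it preserves the convergence of the traces.

The energy of $\tilde u_n$ is at least its energy outside $\Omega$. By weak lower semicontinuity we therefore also obtain
\begin{equation}\label{eq:lower}
q_s(f)\ge\langle N^{\ext}_{is}f,f\rangle .
\end{equation}

Now let $s,s'>0$ and $|f|\le1$. Take the sequence $u_n$ from (b) for $f$ at the frequency $is'$. Take the sequence $z_n$ from (b) for the constant $1$ at the frequency $is$. The products $z_nu_n$ lie in $H^1(\R^3)$, and their traces tend to $f$ in $L^2$. With $b_n=b_n(\cdot,is)$, we split
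\[
\big(\sqrt{a_n}\,\nabla(z_nu_n),\ s\sqrt{b_n}\,z_nu_n\big)=z_n\big(\sqrt{a_n}\,\nabla u_n,\ 0\big)+u_n\big(\sqrt{a_n}\,\nabla z_n,\ s\sqrt{b_n}\,z_n\big).
\]
Since $|z_n|,|u_n|\leq1$ and $a_n$ does not depend on the frequency, the triangle inequality in $L^2$ gives
\[
\Ecal^n_{is}[z_nu_n]^{1/2}\le\Ecal^n_{is'}[u_n]^{1/2}+\Ecal^n_{is}[z_n]^{1/2}.
\]
By (a) and (b), we conclude that
\begin{equation}\label{eq:key}
q_s(f)^{1/2}\le q_{s'}(f)^{1/2}+q_s(1)^{1/2}\qquad\text{whenever }|f|\le1 .
\end{equation}

\medskip
Step 5. We return to real frequencies. Take $f_\tau$ as in \eqref{eq:osc}, with $|\phi|\le1$, and put
\[
\Phi_\tau(\omega)=\tau^{-1}\langle\Mcal(\omega)f_\tau,f_\tau\rangle .
\]
These functions are holomorphic and locally bounded in $\C^+$, uniformly in $\tau$. By \eqref{eq:M} and \eqref{eq:osc}, as $\tau\to\infty$ they converge in $U^+$ to
\begin{equation}\label{eq:Phi}
\Phi(\omega)=\int_{\p\Omega}\big(\sigma(x,\nabla\psi,\omega)+|\nabla\psi|\big)\phi^2 .
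\end{equation}
By Vitali's theorem they converge in all of $\C^+$ to a holomorphic extension of $\Phi$.

Apply \eqref{eq:key} to $f_\tau$, divide by $\tau^{1/2}$, and let $\tau\to\infty$. This gives $\Phi(is)\le\Phi(is')$ for all $s,s'>0$. Hence $\Phi$ is constant on the imaginary axis, and so in $\C^+$. By \eqref{eq:lower}, the constant is at least $\int_{\p\Omega}|\nabla\psi|\phi^2$.

Since $\phi$ and $\psi$ are arbitrary, \eqref{eq:Phi} shows that $\sigma(x,\xi,\omega)$ is nonnegative and independent of $\omega\in U^+$. The symbol does not vanish and is holomorphic in $\omega$ near $I$. It is therefore positive and constant on $I$.

\medskip
Step 6. If $\Re A(x,\omega)$ were negative definite, the choice of branch in \eqref{eq:symbol} would give $\Re\sigma(x,\xi,\omega)<0$. This proves (i).

If $A$ is a scalar on $\p\Omega$, then $\sigma=A|\xi|$, and (ii) follows. If $A$ is independent of $x$, we use
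\[
\sigma^2=\operatorname{cof}(A)(\nu\times\xi)\cdot(\nu\times\xi).
\]
Every unit vector is a normal to $\p\Omega$, so $\nu\times\xi$ ranges over all nonzero vectors. Hence $\operatorname{cof}A$ is real, positive definite and independent of $\omega$. Because $(\det A)^2=\det\operatorname{cof}A$, we have
\[
A=\pm(\det\operatorname{cof}A)^{1/2}(\operatorname{cof}A)^{-1},
\]
and the minus sign is excluded by (i).
\end{proof}

\begin{remark}
The double-negative medium of \cite[Section 5]{AFLYZ} has $A=I-\Lambda\tilde g^1\tilde B$ negative definite in $\Omega$, in the notation of that paper. Theorem \ref{thm:main} shows that the shrinking frequency window used there cannot be replaced by a fixed one, whatever the sizes, shapes and positions of the bubbles. The theorem neither proves nor contradicts convergence inside a shrinking window.
\end{remark}

\begin{remark}
There is no analogous statement for the bulk modulus, whose effective value can be dispersive and negative on a fixed band \cite{AZ,Zhikov}. As observed in \cite{CEK}, one can divide such an effective equation by $B$ and so move the dispersion into the principal part. This operation changes the transmission condition on $\p\Omega$, and so it does not produce a negative density in the sense of \eqref{eq:eff}.
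\end{remark}

\begin{remark}
The proof uses in an essential way that the equation is scalar and that the density of the constituents does not depend on the frequency. Membranes, shear elasticity and viscous drag are outside its scope. The wide band observed in \cite{Lee} is thus due to an ingredient that no arrangement of inviscid fluids can replace in the homogenization limit.
\end{remark}

\section{Backward waves in crystals}\label{sec:crystal}

Negative refraction in a crystal can be discussed without any definition of effective parameters. Let $a$ and $b$ be $h\Z^3$-periodic, independent of $\omega$, and bounded above and below by positive constants. Let $Y=(-h/2,h/2)^3$, and let $\omega_1(k)\le\omega_2(k)\le\cdots$ be the Bloch frequencies at the wave vector $k$. A wave with $k=te$, $t>0$, is \emph{backward} if its frequency decreases with $t$.

Let $\chi$ be the harmonic coordinate in the direction $e$. That is, $\nabla\cdot a\nabla\chi=0$ in $\R^3$ and $\chi-e\cdot x$ is periodic. We define a length $\ell$ by
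\begin{equation}\label{eq:ell}
\ell^2=\sup_v\ \min_{c\in\C}\ \frac{\int_Ya|\nabla\chi|^2|v-c|^2}{\int_Ya|\nabla v|^2},
\end{equation}
where $v$ runs over the nonconstant periodic $H^1$ functions. It depends on the density but not on the bulk modulus.

\begin{theorem}\label{thm:crystal}
\begin{itemize}
\item[(i)] The length $\ell$ is finite, and for every $n$ the function
\[
t\longmapsto\frac{\omega_n(te)}{1-\ell t}
\]
is nondecreasing on $[0,1/\ell)$.
\item[(ii)] Let $0<\delta<1/2$. Suppose that $a=1$ within distance $\delta h$ of the faces of the cells, and is arbitrary elsewhere. Then $\ell\le C_\delta h$, where $C_\delta$ depends only on $\delta$.
\end{itemize}
\end{theorem}

Thus, wherever the derivative exists,
\begin{equation}\label{eq:speed}
-\frac{d}{dt}\,\omega_n(te)\le\frac{\ell}{1-\ell t}\,\omega_n(te).
\end{equation}
If a band descends from $\omega_+$ to $\omega_-$ within the range $0\le t\le K<1/\ell$, then
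\[
\frac{\omega_+-\omega_-}{\omega_+}\le K\ell .
\]
Under the hypothesis of (ii), the right-hand side is at most $C_\delta Kh$, whatever resonators the cell contains.

\begin{proof}
Step 1. The function $\chi$ is locally bounded by De Giorgi's theorem. Test its equation with $(\chi-c_0)|\varphi|^2$, where $c_0$ is a constant and $\varphi$ is smooth and compactly supported. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cacc}
\int a|\nabla\chi|^2|\varphi|^2\le4\sup_{\operatorname{supp}\varphi}|\chi-c_0|^2\int a|\nabla\varphi|^2 .
\end{equation}
By density this extends to compactly supported $\varphi\in H^1$. Together with a cutoff and Poincar\'e's inequality, it shows that $\ell<\infty$.

It also shows that multiplication by $e^{it\chi}$ maps the periodic $H^1$ functions onto the $H^1$ functions with quasi-momentum $te$. Hence the numbers $\omega_n(te)^2$ are the min--max values of $Q_t(v)/\int_Yb|v|^2$ over periodic $v$, where
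\[
Q_t(v)=\|\nabla v+itv\nabla\chi\|^2,\qquad\|X\|^2=\int_Ya|X|^2 .
\]

Step 2. Write $v=c+w$, where $c$ is the minimizing constant in \eqref{eq:ell}. Then $\int_Ya|\nabla\chi|^2w=0$. The equation for $\chi$ gives $\int_Ya\nabla\chi\cdot\nabla w=0$. Consequently,
\begin{equation}\label{eq:split}
Q_t(v)=Q_t(w)+t^2|c|^2\|\nabla\chi\|^2 .
\end{equation}
Let $0\le t<t'<1/\ell$. By \eqref{eq:ell},
\[
\|w\nabla\chi\|\le\ell\|\nabla w\|\le\ell\,Q_{t'}(w)^{1/2}+\ell t'\|w\nabla\chi\| ,
\]
so that $\|w\nabla\chi\|\le\ell(1-\ell t')^{-1}Q_{t'}(w)^{1/2}$. It follows that
\[
Q_t(w)^{1/2}\le Q_{t'}(w)^{1/2}+(t'-t)\|w\nabla\chi\|\le\frac{1-\ell t}{1-\ell t'}\,Q_{t'}(w)^{1/2}.
\]
The last term in \eqref{eq:split} increases with $t$, so the inequality between the extreme members also holds with $v$ in place of $w$. The min--max principle now proves (i).

Step 3. To prove (ii), we may take $h=1$. All constants in this step depend only on $\delta$. Let $Y_\delta=[-\frac12+\delta,\frac12-\delta]^3$, and choose $\eta\in C_c^\infty(Y)$ equal to $1$ on $Y_\delta$. The function $\chi$ minimizes the energy in $Y$ among the functions that differ from $e\cdot x$ by a periodic function. Comparison with $(1-\eta)\,e\cdot x$ gives $\|\nabla\chi\|\le C$.

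Within distance $\delta$ of $\p Y$, the function $\chi$ is harmonic, and $\nabla\chi$ is periodic. The mean value property gives $|\nabla\chi|\le C$ on $\p Y$. By the maximum principle, the oscillation of $\chi$ in $Y$ is at most $C$. The same bound then holds in the union of $Y$ and its neighbors.

Choose a smooth cutoff $\vartheta$ equal to $1$ on $Y$ and supported within distance $\delta$ of $Y$. Then $a=1$ wherever $\nabla\vartheta\ne0$. Applying \eqref{eq:cacc} to $\varphi=\vartheta(v-c)$ and using periodicity, we find
\[
\int_Ya|\nabla\chi|^2|v-c|^2\le C\int_Ya|\nabla v|^2+C\int_{Y\setminus Y_\delta}|v-c|^2 .
\]
Take $c$ to be the mean of $v$ over the connected shell $Y\setminus Y_\delta$, on which $a=1$. Poincar\'e's inequality in the shell bounds the last term by $C\int_Ya|\nabla v|^2$. This proves (ii).
\end{proof}

\begin{remark}
Inequality \eqref{eq:speed} is sharp. If $a$ is constant, then $\chi=e\cdot x$ and $\ell=h/(2\pi)$. If $b$ is constant too and $e$ is a coordinate direction, then $\omega_2(te)$ is proportional to $2\pi/h-t$ for $0\le t\le\pi/h$, and equality holds.
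\end{remark}

\begin{remark}
Without a condition such as the one in (ii), channels can connect distant cells. Connections of this kind produce the backward branches studied in \cite{CKW}. Part (i) shows that a wide backward band is possible only if $\ell$ is comparable to the wavelength.
\end{remark}

\section{Explicit illustrations}\label{sec:ex}

Both examples rest on a degeneracy between the monopole and dipole modes of a slow sphere. The idea is known in physics \cite{HKBK,LiChan,Huang}. Here it serves to show that the preceding bounds have the right order.

Let $j_l$ be the spherical Bessel functions, and let $z_*\approx4.493$ be the first positive zero of $j_1$. We use the identities $j_0'=-j_1$ and $j_1'(z_*)=j_0(z_*)<0$, and the fact that the positive zeros of $j_l$ exceed $5$ for $l\ge2$.

\subsection{A single ball}

Let $D$ be a homogeneous ball of diameter $h$, and put $z=\frac12\omega h\sqrt{\rho/\kappa}$. Separation of variables in \eqref{eq:apparent} gives
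\[
\frac1{\rho_*}=\frac1\rho\,\frac{zj_1'(z)}{j_1(z)},\qquad
\frac1{\kappa_*}=\frac1\kappa\,\frac{3j_1(z)}{zj_0(z)},\qquad
\frac{k_*^2h^2}4=\frac{3j_1(z)^2}{j_0(z)j_1'(z)} .
\]
Just below $z_*$ both parameters are negative, and $k_*^2h^2/4\sim3(z_*-z)^2$. Hence, as $Kh\to0$, the set $E_K'$ contains an interval of relative width asymptotic to $Kh/(2\sqrt3\,z_*)$. So \eqref{eq:interval} is optimal up to a numerical factor.

\subsection{A crystal with a double-negative band of width of order $h$}

Fix $\omega_0>0$, $0<r<1/2$ and $\alpha>0$. In a host fluid with $\rho=\kappa=1$, place balls of radius $rh$ at the points of $h\Z^3$. Fill them with a fluid whose parameters are
\[
\rho_b=\frac1{\alpha h},\qquad\kappa_b=\frac{\omega_0^2r^2h}{\alpha z_*^2}.
\]
This crystal satisfies the hypothesis of Theorem \ref{thm:crystal}(ii) with $\delta=\frac12-r$.

\begin{theorem}\label{thm:example}
If $\alpha$ is large enough, there are an interval $J$ and explicit functions $\hat A,\hat B$, both negative on $J$, with the following properties. The equation
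\[
\hat A(\zeta)|k|^2=\hat B(\zeta)
\]
defines a smooth function $\zeta_0:(0,\infty)\to J$ of $|k|$ with $\zeta_0'<0$. For any $0<K_1<K_2$ and all small $h$, the crystal has a branch of Bloch frequencies
\begin{equation}\label{eq:branch}
\omega(k)=\omega_0\big(1+h\zeta_0(|k|)+O(h^2)\big),\qquad K_1\le|k|\le K_2,
\end{equation}
where the remainder is $O(h^2)$ in the $C^1$ norm.
\end{theorem}

These waves are backward in every direction. Their group velocity is of exact order $\omega_0h$, and they fill a band whose relative width is of exact order $h$.

\begin{proof}
Step 1. We rescale the cell to the unit cube $Y$, with variable $y$. Let $B_r$ be the ball of radius $r$, let $Y^*=Y\setminus\overline{B_r}$, and write $\omega=\omega_0(1+h\zeta)$ with $\zeta\ne0$. Eliminating the field in the ball, a Bloch wave is a function $u$ on $Y^*$, with quasi-momentum $hk$, such that
\begin{equation}\label{eq:cell}
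\int_{Y^*}\nabla u\cdot\nabla\bar u'-h^2\omega^2u\bar u'+\langle Tu,u'\rangle_{\p B_r}=0
\end{equation}
for all $u'$ with the same quasi-momentum. On spherical harmonics of degree $l$, the operator $T$ is multiplication by
\[
t_l=\frac{\alpha h}r\,\frac{zj_l'(z)}{j_l(z)},\qquad z=z_*(1+h\zeta).
\]
Locally uniformly in $\zeta\ne0$, Taylor expansion at $z_*$ gives
\[
t_0=-\frac{\alpha z_*^2\zeta}r\,h^2+O(h^3),\qquad t_1=\frac\alpha{r\zeta}+O(h),\qquad t_l=O(hl)\quad(l\ge2).
\]
Moreover, $h^{-2}t_0$ and $T:H^{1/2}\to H^{-1/2}$ are analytic in $(h,\zeta)$ near $h=0$. For the degrees $l\geq2$, this is because $z_*^2/r^2$ lies below the Dirichlet spectrum of the ball on those harmonics.

Step 2. Let $\psi=(1-\eta)\,k\cdot y$, where $\eta\in C_c^\infty(Y)$ equals $1$ near $\overline{B_r}$. Let $V$ be the space of periodic $H^1(Y^*)$ functions with zero mean on $\p B_r$, with the Dirichlet inner product. Substitute
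\[
u=e^{ih\psi}(c+hw),\qquad u'=e^{ih\psi}(c'+hw'),\qquad c,c'\in\C,\quad w,w'\in V,
\]
in \eqref{eq:cell}, and divide by $h^2$. We obtain a bounded form on $\C\times V$ that is analytic in $(h,k,\zeta)$ and Hermitian for real values of these parameters. At $h=0$ it equals
\begin{equation}\label{eq:limitform}
\int_{Y^*}\nabla(w+ic\psi)\cdot\overline{\nabla(w'+ic'\psi)}+\mu\,\langle\Pi w,\Pi w'\rangle-\hat B(\zeta)\,c\bar c' .
\end{equation}
Here $\Pi$ is the orthogonal projection of $L^2(\p B_r)$ onto the harmonics of degree one, and
\[
\mu=\frac\alpha{r\zeta},\qquad\hat B(\zeta)=\omega_0^2|Y^*|+4\pi\alpha rz_*^2\zeta .
\]

Step 3. We compute the Schur complement of \eqref{eq:limitform} on $\C$. Identify the range of $\Pi$ with $\C^3$ through the normalized coordinate functions. Let $\Psi$ minimize the Dirichlet integral over $\psi+V$, and let $\Pi^*:\C^3\to V$ be the adjoint of $\Pi$. By cubic symmetry, there are real constants $A_0>0$, $\tau>0$ and $\beta$, depending only on $r$, such that
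\[
\int_{Y^*}|\nabla\Psi|^2=A_0|k|^2,\qquad\Pi\Psi=\beta k,\qquad\Pi\Pi^*=\tau I .
\]
Comparison with $k\cdot y$ shows that $A_0\le|Y^*|<1$. The divergence theorem gives
\[
A_0|k|^2=\int_{Y^*}\nabla\Psi\cdot k=|k|^2-\int_{\p B_r}\Psi\,\frac{k\cdot y}r ,
\]
and therefore $\beta\ne0$.

The block of \eqref{eq:limitform} on $V$ is $I+\mu\Pi^*\Pi$. It is invertible when $1+\mu\tau\ne0$, that is, when $\zeta\neq\zeta_*:=-\alpha\tau/r$. The stationary point in $w$ is
\[
w=ic\Big(\Psi-\psi-\frac{\mu\beta}{1+\mu\tau}\,\Pi^*k\Big).
\]
The Schur complement is consequently $\hat A(\zeta)|k|^2-\hat B(\zeta)$, where
\[
\hat A(\zeta)=A_0+\frac{\mu\beta^2}{1+\mu\tau}=A_0+\frac{\alpha\beta^2}{r\,(\zeta-\zeta_*)} .
\]

Step 4. On the interval $J=(\zeta_*-\alpha\beta^2/(rA_0),\,\zeta_*)$, the function $\hat A$ decreases from $0$ to $-\infty$. The function $\hat B$ is increasing, and it is negative on $\overline J$ provided that
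\[
4\pi\alpha^2z_*^2\tau>\omega_0^2|Y^*| .
\]
Then $\hat B/\hat A$ has negative derivative and decreases from $+\infty$ to $0$ on $J$. This defines $\zeta_0$, with $\zeta_0'<0$.

For $\zeta$ in a compact subset of $J$, bounded $k$ and small $h$, the block on $V$ remains invertible. The Schur complement is then a real analytic, real-valued function of the form
\[
\hat A(\zeta)|k|^2-\hat B(\zeta)+O(h),
\]
and its zeros with $h>0$ correspond exactly to Bloch waves. Its derivative in $\zeta$ at $h=0$ is $\hat A'|k|^2-\hat B'<0$. The implicit function theorem gives a zero $\zeta=\zeta_0(|k|)+O(h)$, in the $C^1$ norm on $K_1\le|k|\le K_2$. This is \eqref{eq:branch}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACCS} H. Ammari, D.P. Challa, A.P. Choudhury, and M. Sini. The equivalent media generated by bubbles of high contrasts: volumetric metamaterials and metasurfaces. Multiscale Model. Simul., 18 (2020), 240--293.

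\bibitem{review} H. Ammari, B. Davies, E.O. Hiltunen, H. Lee, and S. Yu. Wave interaction with subwavelength resonators. arXiv:2011.03575.

\bibitem{AFLYZ} H. Ammari, B. Fitzpatrick, H. Lee, S. Yu, and H. Zhang. Double-negative acoustic metamaterials. Quart. Appl. Math., 77 (2019), 767--791; arXiv:1709.08177.

\bibitem{AZ} H. Ammari and H. Zhang. Effective medium theory for acoustic waves in bubbly fluids near Minnaert resonant frequency. SIAM J. Math. Anal., 49 (2017), 3252--3276.

\bibitem{BLG} A. Bernland, A. Luger, and M. Gustafsson. Sum rules and constraints on passive systems. J. Phys. A, 44 (2011), 145205.

\bibitem{BF} G. Bouchitt\'e and D. Felbacq. Homogenization near resonances and artificial magnetism from dielectrics. C. R. Math. Acad. Sci. Paris, 339 (2004), 377--382.

\bibitem{CS} M. Camar-Eddine and P. Seppecher. Closure of the set of diffusion functionals with respect to the Mosco-convergence. Math. Models Methods Appl. Sci., 12 (2002), 1153--1176.

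\bibitem{CGS} X. Cao, A. Ghandriche, and M. Sini. Electromagnetic scattering by a cluster of hybrid dielectric--plasmonic dimers. arXiv:2601.08242.

\bibitem{CM} M. Cassier and G.W. Milton. Bounds on Herglotz functions and fundamental limits of broadband passive quasistatic cloaking. J. Math. Phys., 58 (2017), 071504.

\bibitem{CMW} M. Cassier, G.W. Milton, and A. Welters. Broadband quasistatic passive cloaking: bounds and limitations in the near-field regime. arXiv:2601.02169.

\bibitem{CKW} Y. Chen, M. Kadic, and M. Wegener. Roton-like acoustical dispersion relations in 3D metamaterials. Nature Commun., 12 (2021), 3278.

\bibitem{ChenLipton} Y. Chen and R. Lipton. Resonance and double negative behavior in metamaterials. Arch. Ration. Mech. Anal., 209 (2013), 835--868.

\bibitem{CFY} Z.-Q. Chen, M. Fukushima, and J. Ying. Traces of symmetric Markov processes and their characterizations. Ann. Probab., 34 (2006), 1052--1102.

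\bibitem{CEK} K.D. Cherednichenko, Yu.Yu. Ershova, and A.V. Kiselev. Effective behaviour of critical-contrast PDEs: micro-resonances, frequency conversion, and time dispersive properties. I. Comm. Math. Phys., 375 (2020), 1833--1884.

\bibitem{CK} D. Colton and R. Kress. \textsl{Inverse Acoustic and Electromagnetic Scattering Theory}, 4th edition, Springer, 2019.

\bibitem{Duren} P.L. Duren. \textsl{Theory of $H^p$ Spaces}, Academic Press, 1970.

\bibitem{Grubb} G. Grubb. \textsl{Distributions and Operators}, Graduate Texts in Mathematics, Vol. 252, Springer, 2009.

\bibitem{GS} M. Gustafsson and D. Sj\"oberg. Sum rules and physical bounds on passive metamaterials. New J. Phys., 12 (2010), 043046.

\bibitem{HKBK} C.L. Holloway, E.F. Kuester, J. Baker-Jarvis, and P. Kabos. A double negative (DNG) composite medium composed of magnetodielectric spherical particles embedded in a matrix. IEEE Trans. Antennas Propag., 51 (2003), 2596--2603.

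\bibitem{Huang} X. Huang, Y. Lai, Z.H. Hang, H. Zheng, and C.T. Chan. Dirac cones induced by accidental degeneracy in photonic crystals and zero-refractive-index materials. Nature Mater., 10 (2011), 582--586.

\bibitem{JKO} V.V. Jikov, S.M. Kozlov, and O.A. Oleinik. \textsl{Homogenization of Differential Operators and Integral Functionals}, Springer, 1994.

\bibitem{Kaina} N. Kaina, F. Lemoult, M. Fink, and G. Lerosey. Negative refractive index and acoustic superlens from multiple scattering in single negative metamaterials. Nature, 525 (2015), 77--81.

\bibitem{LS} A. Lamacz and B. Schweizer. A negative index meta-material for Maxwell's equations. SIAM J. Math. Anal., 48 (2016), 4155--4174.

\bibitem{Lee} S.H. Lee, C.M. Park, Y.M. Seo, Z.G. Wang, and C.K. Kim. Composite acoustic medium with simultaneously negative density and modulus. Phys. Rev. Lett., 104 (2010), 054301.

\bibitem{LiChan} J. Li and C.T. Chan. Double-negative acoustic metamaterial. Phys. Rev. E, 70 (2004), 055602.

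\bibitem{LiangLi} Z. Liang and J. Li. Extreme acoustic metamaterial by coiling up space. Phys. Rev. Lett., 108 (2012), 114301.

\bibitem{Mosco} U. Mosco. Composite media and asymptotic Dirichlet forms. J. Funct. Anal., 123 (1994), 368--421.

\bibitem{Taylor} M.E. Taylor. \textsl{Partial Differential Equations II}, 2nd edition, Springer, 2011.

\bibitem{Tsukerman} I. Tsukerman. Negative refraction requires strong inhomogeneity. arXiv:0710.0011.

\bibitem{Zhikov} V.V. Zhikov. On an extension of the method of two-scale convergence and its applications. Sb. Math., 191 (2000), 973--1014.

\end{thebibliography}
\end{document}
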